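\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Decoupled schemes of arbitrary order for the PNP-NS system]{Decoupled structure preserving schemes of arbitrary order for the Poisson-Nernst-Planck Navier-Stokes equations and their convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\ge1$ we construct a decoupled scheme of order $k$ in time for the periodic Poisson-Nernst-Planck-Navier-Stokes system in two and three dimensions. One step consists of one convex minimization for the ions and one linear problem for the velocity, whatever the order. For every time step the scheme is uniquely solvable, keeps the concentrations positive, conserves mass and dissipates the original energy. The case $k=2$ answers a question of Yu, Shen, Wang and Cheng. For smooth solutions we prove an $H^2$ error bound $O(\tau^k+N^{-s})$ with no relation between the time step $\tau$ and the number of modes $N$. The same scheme converges without smoothness. For two species, an $L^2$ velocity and bounded concentrations that may vanish, a subsequence converges to a global weak solution, also in three dimensions.
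\end{abstract}

\maketitle

\section{Introduction}

We study the Poisson-Nernst-Planck-Navier-Stokes (PNP-NS) system for $I$ ionic species in a viscous incompressible fluid,
\begin{align}
&\partial_tc_i+\nabla\cdot(c_i\uu)=D_i\nabla\cdot(\nabla c_i+z_ic_i\nabla\psi),\qquad i=1,\dots,I,\label{eq:c}\\
&-\Delta\psi=\textstyle\sum_iz_ic_i,\label{eq:psi}\\
&\partial_t\uu+(\uu\cdot\nabla)\uu-\nu\Delta\uu+\nabla P=-\big(\textstyle\sum_iz_ic_i\big)\nabla\psi,\qquad\nabla\cdot\uu=0,\label{eq:u}
\end{align}
on $\Omega=(\mathbb R/2\pi\mathbb Z)^d$, $d=2,3$. Here $c_i$ are the concentrations, $\psi$ is the electric potential, $\uu$ is the velocity and $P$ is the pressure. The diffusivities $D_i$ and the viscosity $\nu$ are positive, and the valences $z_i$ are nonzero real numbers. A permittivity $\varepsilon$ in \eqref{eq:psi} and a coupling constant $\kappa$ in \eqref{eq:u} are removed by rescaling $(c_i,z_i,\psi)$ to $(\kappa c_i,z_i/\sqrt{\varepsilon\kappa},\sqrt{\varepsilon\kappa}\,\psi)$.

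Smooth solutions keep $c_i$ positive and conserve $\int c_i$. With $\mu_i=\ln c_i+z_i\psi$ they satisfy
\begin{equation}\label{law}
\frac{dE}{dt}=-\sum_iD_i\int c_i|\nabla\mu_i|^2-\nu\|\nabla\uu\|^2,\qquad
E=\sum_i\int c_i(\ln c_i-1)+\frac12\|\nabla\psi\|^2+\frac12\|\uu\|^2 .
\end{equation}
Global weak solutions were constructed in \cite{Sch}, and suitable weak solutions in \cite{GWZ}. Solutions are globally regular in two dimensions \cite{CI}. In three dimensions regularity cannot be taken for granted (see \cite{CIL}), so one also wants to know what a scheme computes when the solution is not smooth.

Many schemes retain part of this structure. Without the fluid, there are the first-order convex scheme of Shen and Xu \cite{SX}, the second-order scheme of \cite{LWWYZ}, the high-order auxiliary variable schemes of \cite{HS}, and the space-time finite elements of Fu and Xu \cite{FX}. With the fluid, Prohl and Schmuck \cite{PS} proved that a coupled implicit first-order scheme converges to weak solutions. Zhou and Xu \cite{ZX} gave decoupled schemes that dissipate an energy modified by an auxiliary variable, and Qin and Wang \cite{QW} analyzed a second-order positivity-preserving finite difference scheme. Further splitting schemes are studied in \cite{HC,BP,PYZ}.

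Our starting point is the paper of Yu, Shen, Wang and Cheng \cite{YSWC}. Their scheme is decoupled, uniquely solvable, positive, mass conserving and unconditionally energy stable. It is of first order, and its error is estimated in two dimensions for smooth positive solutions under the condition $\tau\le C/N$. They leave open whether second order can be reached with the same properties, and they name two obstacles. The decoupling relies on an artificial mobility of size $O(\tau)$, and an energy stable Crank-Nicolson step for the fluid is hard to separate from the ions.

We answer this question for all orders. The main results are the following.
\begin{itemize}
\item For each $k$ we give a scheme whose implicit part is a decoupled first-order step of the type used in \cite{YSWC}. For all $\tau$ and $N$ it is uniquely solvable, positive and mass conserving, and the energy $E$ itself does not increase in any step (Theorem \ref{thm:structure}).
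\item The scheme converges for rough data with vacuum, in two and three dimensions, as $\tau\to0$ and $N\to\infty$ independently (Theorem \ref{thm:weak}).
\item For smooth solutions the error is $O(\tau^k+N^{-s})$, with no condition relating $\tau$ and $N$ (Theorem \ref{thm:error}).
\end{itemize}
We are not aware of an earlier decoupled scheme of order two or higher for this system with the properties in the first item. Nor do we know a scheme of order above one for it that has been shown to converge to weak solutions.

Two ingredients are used. First, the dissipation of the first-order step is bounded from below by a quantity that can be computed \emph{before} the step is taken (Lemma \ref{lem:reserve}). The step can therefore absorb any forcing that is small relative to this quantity, and one explicit scalar factor enforces the smallness. Second, order $k$ is reached with a forcing of size $O(\tau)$ built from widely spaced past time levels. The resulting multistep formula is an $\ell^1$-small perturbation of backward Euler, so it inherits its parabolic estimates. The forcing also cancels the artificial mobility to order $k$, and no Crank-Nicolson step is needed.

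Several ideas come from earlier work. The convex step is that of \cite{SX}, written in logarithmic variables as in \cite{MXL}, and the artificial mobility is from \cite{SY,YSWC}. Limiting a high-order correction to a robust scheme is a classical device; see \cite{GNPT} for invariant domains and \cite{Ran,CLS} for scalar corrections that control an energy. That a vanishing correction preserves convergence to nonsmooth solutions is the principle of filtered schemes \cite{FO}. Multistep methods of arbitrary order that are stable for parabolic problems are known; see for instance \cite{GS}.

Section 2 defines the schemes and proves their structural properties. Section 3 treats convergence for rough data, and Section 4 contains the error analysis. The consistency of the correction is verified in the Appendix.

\section{The Decoupled Schemes and Their Properties}

We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the $L^2(\Omega)$ inner product and norm, and $\|f\|_s=\|(1-\Delta)^{s/2}f\|$. The initial velocity $\uu^{in}\in L^2$ is divergence free and, after a Galilean transformation, has mean zero. The initial concentrations satisfy, for a fixed number $\Lambda$,
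\begin{equation}\label{data}
0\le|z_i|c_i^{in}\le\Lambda,\qquad\int c_i^{in}>0,\qquad\sum_iz_i\int c_i^{in}=0 .
\end{equation}
We set $\Lambda_i=\Lambda/|z_i|$, $Z=\max\{1,|z_1|,\dots,|z_I|\}$ and $\alpha=\min\{D_1,\dots,D_I,\nu\}$.

\subsection{The Basic Step}
Let $X_N$ be the space of real trigonometric polynomials of degree at most $N$ in each variable. Let $V_N\subset X_N^d$ be the divergence free fields of mean zero, and put $Y_N=X_N^I\times V_N$. The orthogonal projection onto any of these spaces is denoted by $\Pi_N$. As in \cite{YSWC}, all integrals are exact.

A discrete state is an element $y=(w_1,\dots,w_I,\uu)\in Y_N$. Its concentrations are $c_i=e^{w_i}$. Its potential is the function $\psi\in X_N$ of mean zero with
\begin{equation}\label{poisson}
\ip{\nabla\psi}{\nabla v}=\sum_iz_i\ip{c_i}{v}\qquad\text{for all }v\in X_N\text{ of mean zero}.
\end{equation}
We put $\mu_i=w_i+z_i\psi$, $U(y)=(c_1,\dots,c_I,\uu)$ and $\zeta=(\mu_1,\dots,\mu_I,\uu)$. At time level $0$ we take $c_i^0=c_i^{in}$ and $\uu^0=\Pi_N\uu^{in}$, with $\psi^0$ given by \eqref{poisson}. The energy $E^m$ is the functional in \eqref{law} evaluated at level $m$.

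Let $\tau>0$ be the time step and $t_m=m\tau$. The mobilities are
\begin{equation}\label{mob}
M_i^m=\max\{h_i(c_i^{m-1}),\delta\},\qquad h_i(r)=\min\{r,\Lambda_i\},\qquad\delta=\min\{1,\tau+N^{-1}\}^{1/4}.
\end{equation}
Let $\dot Y_N$ be the subspace of $Y_N$ in which every component has mean zero. Given a correction $R^m=(R_1^m,\dots,R_I^m,R_0^m)\in\dot Y_N$ and a factor $\theta^m\in[0,1]$, both defined below, we compute $y^m$ as follows.
\begin{itemize}
\item Step 1: Find $w_1^m,\dots,w_I^m\in X_N$ such that, for all $v\in X_N$,
\begin{equation}\label{step1}
\Big\langle\frac{c_i^m-c_i^{m-1}}\tau,v\Big\rangle+\big\langle\big(D_iM_i^m+I\tau(M_i^m)^2\big)\nabla\mu_i^m-M_i^m\uu^{m-1},\nabla v\big\rangle=\theta^m\ip{R_i^m}v .
\end{equation}
\item Step 2: Find $\uu^m\in V_N$ such that, for all $\vv\in V_N$,
\begin{equation}\label{step2}
\Big\langle\frac{\uu^m-\uu^{m-1}}\tau,\vv\Big\rangle+\nu\ip{\nabla\uu^m}{\nabla\vv}+\Big\langle(\uu^{m-1}\cdot\nabla)\uu^m+\sum_iM_i^m\nabla\mu_i^m,\vv\Big\rangle=\theta^m\ip{R_0^m}\vv .
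\end{equation}
\end{itemize}
Step 1 does not involve $\uu^m$, and Step 2 is linear. No pressure step is needed, because the projection onto $V_N$ acts mode by mode.

\subsection{The Correction of Order $k$}
We abbreviate \eqref{step1}--\eqref{step2} as
\begin{equation}\label{scheme}
\tau^{-1}\Pi_N\big(U(y^m)-U(y^{m-1})\big)+\cA(y^{m-1};y^m)=\theta^mR^m .
\end{equation}
The first argument of $\cA$ supplies the mobilities and the advecting velocity. The spatial operator of the PNP-NS system itself is
\[
\cG(y)=\Pi_N\Big(\big(-\nabla\cdot(D_ic_i\nabla\mu_i-c_i\uu)\big)_{i\le I},\ -\nu\Delta\uu+(\uu\cdot\nabla)\uu+\sum_ic_i\nabla\mu_i\Big).
\]
Both $\cA$ and $\cG$ take values in $\dot Y_N$.

Let $\ell_1,\dots,\ell_k$ be the Lagrange basis polynomials for the nodes $-1,\dots,-k$. For an integer $L\ge1$ put
\begin{equation}\label{weights}
\gamma_j=\ell_j(0),\qquad a_j=\int_{-1}^0\big(\ell_j(\sigma/L)-\ell_j(0)\big)\,d\sigma .
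\end{equation}
Since $a_j=O(1/L)$, we can fix $L$, depending only on $k$, so that
\begin{equation}\label{small}
\sum_{j=1}^k|a_j|\le\frac12 .
\end{equation}
Let $J=kL$. For $m>J$ the correction of order $k$ is
\begin{equation}\label{R}
R^m=\sum_{j=1}^k\gamma_j\big[\cA(y^{m-1};y^{m-j})-\cG(y^{m-j})\big]-\sum_{j=1}^ka_j\,\cG(y^{m-jL}).
\end{equation}
For example, for $k=2$ one may take $L=2$, which gives $(\gamma_1,\gamma_2)=(2,-1)$ and $(a_1,a_2)=(-\frac14,\frac14)$. For $m\le J$ one may take $R^m=0$. In Section 4 we use accurate starting values instead, as is usual for multistep methods.

It remains to define $\theta^m$. For $R\in\dot Y_N$ let $\|R\|_*=\|(-\Delta)^{-1/2}R\|$. Set
\begin{equation}\label{q}
q^m=\|\uu^m\|+\frac{\sum_i\|\mathbf X_i^m\|_{-2}}{1+\|\nabla\psi^m\|},\qquad
\mathbf X_i^m=\nabla\ln(1+c_i^m)+z_i\frac{c_i^m}{1+c_i^m}\nabla\psi^m .
\end{equation}
For $m\ge1$ we have $\mathbf X_i^m=\frac{c_i^m}{1+c_i^m}\nabla\mu_i^m$, so $q^m$ is a weak measure of the distance to equilibrium. We choose
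\begin{equation}\label{theta}
\theta^m=\min\Big\{1,\frac{b\,q^{m-1}}{\|R^m\|_*}\Big\},\qquad b=\frac{\alpha\delta^2}{20IZ(1+\alpha\tau)},
\end{equation}
with $\theta^m=1$ if $R^m=0$. Both $R^m$ and $\theta^m$ are computed explicitly from earlier time levels.

\subsection{Properties of the Schemes}
The physical and the numerical dissipation of a step are
\begin{align*}
\cD^m&=\sum_iD_i\int M_i^m|\nabla\mu_i^m|^2+\nu\|\nabla\uu^m\|^2,\\
\cN^m&=\sum_i\Big\|\sqrt{c_i^m}-\sqrt{c_i^{m-1}}\Big\|^2+\frac12\|\nabla(\psi^m-\psi^{m-1})\|^2+\frac14\|\uu^m-\uu^{m-1}\|^2 .
\end{align*}
By \eqref{mob}, $\cD^m\ge\alpha\delta\|\nabla\zeta^m\|^2$.

\begin{lemma}\label{lem:reserve}
Let $c_i^{m-1}\ge0$ be bounded and $\uu^{m-1}\in V_N$. For every $y^m\in Y_N$,
\[
q^{m-1}\le5IZ\big(\|\nabla\zeta^m\|+\sqrt{\cN^m}\big).
\]
\end{lemma}

\begin{proof}
We have $\|f\|_{-2}\le\|f\|$ and $\|\nabla f\|_{-2}\le\|f\|$. Also $\|f\|_{-2}\le\|f\|_{L^1}$, because $\sum_{l\in\mathbb Z^d}(1+|l|^2)^{-2}<(2\pi)^d$ for $d=2,3$.

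Put $\eta(r)=r/(1+r)$ and drop the index $i$. Then
\[
\mathbf X^{m-1}=\eta(c^m)\nabla\mu^m-\nabla\ln\frac{1+c^m}{1+c^{m-1}}-z\big(\eta(c^m)-\eta(c^{m-1})\big)\nabla\psi^{m-1}-z\eta(c^m)\nabla(\psi^m-\psi^{m-1}).
\]
Both $\ln(1+r)$ and $\eta(r)$ are $1$-Lipschitz functions of $\sqrt r$. We estimate the third term in $L^1$ and obtain
\[
\|\mathbf X^{m-1}\|_{-2}\le\|\nabla\mu^m\|+Z\big(1+\|\nabla\psi^{m-1}\|\big)\sqrt{\cN^m}+Z\sqrt{2\cN^m}.
\]
By Poincar\'e's inequality, $\|\uu^{m-1}\|\le\|\nabla\uu^m\|+2\sqrt{\cN^m}$. Adding these bounds gives
\[
q^{m-1}\le(I+1)\|\nabla\zeta^m\|+(2+3IZ)\sqrt{\cN^m}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:structure}
Let $\tau>0$ and $N\ge1$. Let $c_i^{m-1}\ge0$ be bounded with positive integral, and let $\uu^{m-1}\in V_N$. Let $R^m\in\dot Y_N$ be arbitrary, and let $\theta^m$ be given by \eqref{theta}. Then the step \eqref{step1}--\eqref{step2} has the following properties.
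\begin{enumerate}
\item \textbf{Unique solvability:} it has exactly one solution $y^m\in Y_N$, and Step 1 is the minimization of a smooth strictly convex function.
\item \textbf{Positivity:} $c_i^m>0$ at every point of $\Omega$.
\item \textbf{Conservation of mass:} $\int c_i^m=\int c_i^{m-1}$.
\item \textbf{Dissipation of the original energy:}
\begin{equation}\label{energy}
E^m+\Big(1-\frac\delta2\Big)\tau\cD^m+\frac12\cN^m\le E^{m-1}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We omit the superscript $m$ on $M_i$, $\theta$ and $R$.

(1) Equations \eqref{poisson} and \eqref{step1} are the Euler-Lagrange equations of
\begin{align*}
\mathcal J(\mu,\psi)={}&\frac12\|\nabla\psi\|^2+\sum_i\Big[\int e^{\mu_i-z_i\psi}-\ip{c_i^{m-1}}{\mu_i}\Big]\\
&+\tau\sum_i\Big[\frac12\int(D_iM_i+I\tau M_i^2)|\nabla\mu_i|^2-\ip{M_i\uu^{m-1}}{\nabla\mu_i}-\theta\ip{R_i}{\mu_i}\Big],
\end{align*}
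where $\mu_i,\psi\in X_N$ and $\psi$ has mean zero. The Hessian of $\mathcal J$ is positive definite. The quadratic terms control $\psi$ and $\mu_i-\bar\mu_i$, where $\bar\mu_i$ is the mean of $\mu_i$. By Jensen's inequality, the means are controlled by the terms $|\Omega|e^{\bar\mu_i}-\bar\mu_i\int c_i^{m-1}$, which tend to $+\infty$ as $|\bar\mu_i|\to\infty$. Hence $\mathcal J$ is coercive and has exactly one critical point. The bilinear form in \eqref{step2} is coercive, since $\ip{(\uu^{m-1}\cdot\nabla)\vv}\vv=0$.

(2) and (3) follow from $c_i^m=e^{w_i^m}$ and from the choice $v=1$ in \eqref{step1}.

(4) For $r\ge0$ and $r'>0$,
\[
(r'-r)\ln r'-\big[r'(\ln r'-1)-r(\ln r-1)\big]=r\ln\frac r{r'}-r+r'\ge(\sqrt r-\sqrt{r'})^2 .
\]
The inequality is $x\ln x\ge x-1$ with $x=\sqrt{r/r'}$. Moreover, by \eqref{poisson},
\[
\sum_iz_i\ip{c_i^m-c_i^{m-1}}{\psi^m}=\ip{\nabla(\psi^m-\psi^{m-1})}{\nabla\psi^m}.
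\]
Take $v=\tau\mu_i^m$ in \eqref{step1} and $\vv=\tau\uu^m$ in \eqref{step2}, and add. With $\mathbf F=\sum_iM_i\nabla\mu_i^m$ this gives
\begin{multline*}
E^m-E^{m-1}+\cN^m+\frac14\|\uu^m-\uu^{m-1}\|^2+\tau\cD^m+I\tau^2\sum_i\|M_i\nabla\mu_i^m\|^2\\
\le\tau\ip{\mathbf F}{\uu^{m-1}-\uu^m}+\tau\theta\ip R{\zeta^m}.
\end{multline*}
The first term on the right is at most $\frac14\|\uu^m-\uu^{m-1}\|^2+I\tau^2\sum_i\|M_i\nabla\mu_i^m\|^2$, so it is absorbed by the left side.

For the second term put $b'=5IZb=\alpha\delta^2/(4(1+\alpha\tau))$. By \eqref{theta} and Lemma \ref{lem:reserve},
\[
\tau\theta\ip R{\zeta^m}\le\tau b\,q^{m-1}\|\nabla\zeta^m\|\le\tau\Big(b'+\frac{\tau b'^2}2\Big)\|\nabla\zeta^m\|^2+\frac12\cN^m .
\]
Since $b'+\tau b'^2/2\le\alpha\delta^2/2$, the right side is at most $\frac\delta2\tau\cD^m+\frac12\cN^m$. This proves \eqref{energy}.
\end{proof}

\section{Convergence for Rough Data}

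Fix $T>0$ and let $Q=\Omega\times(0,T)$. A \emph{weak solution} is a distributional solution of \eqref{eq:c}--\eqref{eq:u} that takes the given initial data and satisfies
\[
0\le c_i\in L^\infty(Q)\cap L^2(0,T;H^1),\qquad\uu\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
\]

Let $\tau_n\to0$ and $N_n\to\infty$, with no relation between them. Run the scheme from $m=1$ with arbitrary corrections $R^m\in\dot Y_N$, for instance those in \eqref{R}, and with the factors \eqref{theta}. Let $c_{i,n}$ and $\uu_n$ be the functions equal to $c_i^m$ and $\uu^m$ on $(t_{m-1},t_m]$. Below, convergence means that $c_{i,n}\to c_i$ in $L^1(Q)$, and that $\uu_n\to\uu$ strongly in $L^2(Q)$ and weakly in $L^2(0,T;H^1)$.

\begin{theorem}\label{thm:weak}
Let $d=2$ or $3$, let $\uu^{in}\in L^2$, and assume \eqref{data}.
\begin{enumerate}
\item[(a)] Let $I=2$. Every subsequence has a further subsequence that converges to a weak solution. The limit satisfies $|z_i|c_i\le\Lambda$ and, for almost every $t$,
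\begin{equation}\label{limitenergy}
E(t)+\int_0^t\Big(\sum_iD_i\int_{\{c_i>0\}}\frac{|\nabla c_i+z_ic_i\nabla\psi|^2}{c_i}+\nu\|\nabla\uu\|^2\Big)\le E(0).
\end{equation}
If $d=2$, the whole sequence converges.
\item[(b)] Let $I$ be arbitrary. Suppose that there is a weak solution with $|z_i|c_i\le\Lambda$ and $\uu\in L^2(0,T;L^\infty)$. Then the whole sequence converges to it.
\end{enumerate}
\end{theorem}

\begin{proof}
We omit the index $i$ when no confusion can arise. The functions $\psi_n,\mu_n,M_n$ are defined like $c_n$, and a hat denotes the value at the previous time level. Constants do not depend on $n$.

\textbf{Step 1: Bounds.} We have $E^0\le E(0)$. Summing \eqref{energy} gives
\begin{equation}\label{bounds}
\sup_m\Big(\|\uu^m\|+\|\nabla\psi^m\|+\int c^m|\ln c^m|\Big)+\sum_m(\tau\cD^m+\cN^m)\le C.
\end{equation}
Since $\ln(1+r)\le\sqrt r$, it follows that $q^m\le C$. Hence
\begin{equation}\label{Rsmall}
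\sup_m\|\theta^mR^m\|_*\le C\delta^2\to0 .
\end{equation}
From \eqref{bounds} and $\delta\le M_n\le C$ we also get
\[
\big\|\sqrt{c_n}-\sqrt{\hat c_n}\big\|_{L^2(Q)}+\|\uu_n-\hat\uu_n\|_{L^2(Q)}\le C\sqrt\tau,\qquad\|\nabla\mu_n\|_{L^2(Q)}\le C\delta^{-1/2},
\]
and $g_n=\sqrt{M_n}\nabla\mu_n$ is bounded in $L^2(Q)$.

Let $\beta(r)=\int_0^rh(\sigma)\sigma^{-1}d\sigma$. Then $\beta(r)=r$ for $r\le\Lambda_i$, and $\beta(r)=\Lambda_i(1+\ln(r/\Lambda_i))$ for $r>\Lambda_i$. We have
\[
h(c_n)\nabla\mu_n=\nabla\beta(c_n)+zh(c_n)\nabla\psi_n,\qquad|M_n-h(c_n)|\le\delta+C\big|\sqrt{c_n}-\sqrt{\hat c_n}\big| .
\]
Therefore
\begin{equation}\label{ident}
\big\|M_n\nabla\mu_n-\nabla\beta(c_n)-zh(c_n)\nabla\psi_n\big\|_{L^1(Q)}\le C\big(\delta^{1/2}+(\tau/\delta)^{1/2}\big)\to0,
\end{equation}
because $\tau\le\delta^4$ for large $n$. In particular, $\nabla\beta(c_n)$ is bounded in $L^1(Q)$.

\textbf{Step 2: Compactness.} For $r,r'\ge0$ and $A>\max\{\Lambda_i,1\}$,
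\[
|r-r'|\le\frac A{\Lambda_i}|\beta(r)-\beta(r')|+r\mathbf 1_{r>A}+r'\mathbf 1_{r'>A}.
\]
So a translation by $x$ in space changes $c_n$ by at most $CA|x|+C/\ln A$ in $L^1(Q)$. Hence the spatial Fej\'er means of $c_n$ approximate $c_n$ in $L^1(Q)$, uniformly in $n$. The same holds for $\uu_n$ in $L^2(Q)$, by the bound in $L^2(0,T;H^1)$.

Now fix a trigonometric polynomial $v$. By \eqref{step1}, \eqref{bounds} and \eqref{Rsmall}, for large $n$,
\[
|\ip{c^m-c^l}v|\le C_v|t_m-t_l|^{1/2}.
\]
By \eqref{step2}, the same bound holds for each Fourier coefficient of the velocity. The Arzel\`a-Ascoli argument now gives a subsequence along which $c_n\to c$ in $L^1(Q)$ and almost everywhere, and $\uu_n\to\uu$ in $L^2(Q)$. We may also assume that $\nabla\psi_n$, $\nabla\uu_n$ and $g_n$ converge weakly in $L^2(Q)$ to $\nabla\psi$, $\nabla\uu$ and $g$. Finally, $M_n\to h(c)$ in every $L^p(Q)$ with $p<\infty$.

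\textbf{Step 3: The limit system.} By \eqref{ident},
\[
M_n\nabla\mu_n\rightharpoonup\sqrt{h(c)}\,g=\nabla\beta(c)+zh(c)\nabla\psi\quad\text{in }L^2(Q).
\]
Thus $\beta(c)\in L^2(0,T;H^1)$. The term $I\tau M_n^2\nabla\mu_n$ tends to zero in $L^2(Q)$. We test the scheme with trigonometric polynomials multiplied by smooth functions of time, and use \eqref{Rsmall}. The limit takes the initial data and satisfies \eqref{eq:psi} together with
\begin{equation}\label{trunc}
\partial_tc_i=\nabla\cdot\big(D_i\nabla\beta_i(c_i)+D_iz_ih_i(c_i)\nabla\psi-h_i(c_i)\uu\big).
\end{equation}
In particular, $\partial_tc_i\in L^2(0,T;H^{-1})$.

Tested against divergence free fields of mean zero, $\uu$ solves the Navier-Stokes equations with the force
\[
\mathbf f=-\sum_iz_ih_i(c_i)\nabla\psi\in L^2(Q).
\]
Taking $\vv=\uu^m$ in \eqref{step2}, summing and passing to the limit, we see that $\uu$ also satisfies Leray's energy inequality with this force. If $c_i\le\Lambda_i$ for all $i$, then $h_i(c_i)=\beta_i(c_i)=c_i$, and the limit is a weak solution. In that case \eqref{limitenergy} follows from \eqref{energy} by lower semicontinuity.

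\textbf{Step 4: Proof of (a).} By \eqref{data} we may assume $z_1>0>z_2$. Let
\[
\varphi(r)=\min\{(\ln(r/\Lambda))_+,1\},\qquad G(r)=\int_0^r\varphi,\qquad\varphi_i=\varphi(|z_i|c_i).
\]
The function $\varphi_i$ is a bounded, nondecreasing, Lipschitz function of $\beta_i(c_i)$. So $\varphi_i\in L^\infty(Q)\cap L^2(0,T;H^1)$.

We use the argument of \cite{AL}. Extend $c_i$ by $c_i^{in}$ for $t<0$. By convexity, for $\sigma>0$,
\[
G(|z_i|c_i(t))-G(|z_i|c_i(t-\sigma))\le|z_i|\,\varphi_i(t)\big(c_i(t)-c_i(t-\sigma)\big).
\]
Mollification shows that the integral of a function in $L^1\cap H^{-1}$ against a function in $L^\infty\cap H^1$ equals their duality pairing. We integrate, divide by $\sigma$ and let $\sigma\to0$. Since $G(|z_i|c_i^{in})=0$, we get for almost every $t$
\[
\frac1{|z_i|}\int G(|z_i|c_i(t))\le\int_0^t\ip{\partial_tc_i}{\varphi_i}.
\]
Where $\nabla\varphi_i\ne0$ we have $h_i(c_i)=\Lambda_i$. Hence the transport term in \eqref{trunc} contributes $\Lambda_i\ip\uu{\nabla\varphi_i}=0$. The diffusion term has a good sign. Using \eqref{eq:psi}, we obtain
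\[
\sum_{i=1}^2\frac1{D_i|z_i|}\int G(|z_i|c_i(t))\le-\Lambda\int_0^t\!\!\int\big(|z_1|c_1-|z_2|c_2\big)(\varphi_1-\varphi_2)\le0 .
\]
Thus $|z_i|c_i\le\Lambda$, and by Step 3 the limit is a weak solution.

Let $d=2$, and let $(c',\uu')$ be the difference of two weak solutions, one of which has velocity $\uu$. The concentrations and the fields $\nabla\psi$ are bounded, and $\|\nabla\psi'\|\le C\|c'\|$. The $L^2$ estimate and Ladyzhenskaya's inequality give
\[
\frac d{dt}\big(\|c'\|^2+\|\uu'\|^2\big)\le C(1+\|\nabla\uu\|^2)\big(\|c'\|^2+\|\uu'\|^2\big).
\]
So the weak solution is unique, and the whole sequence converges.

\textbf{Step 5: Proof of (b).} Denote the given solution by $(\tilde c,\tilde\uu)$, and let $(c,\uu)$ be any limit from Step 3. Put $\chi_i=(-\Delta)^{-1}(c_i-\tilde c_i)$. Then $\chi_i\in H^1(0,T;H^1)$, $\chi_i(0)=0$ and $\psi-\tilde\psi=\sum_iz_i\chi_i$.

Since $\tilde c\le\Lambda_i$, the numbers $h(c)-\tilde c$, $\beta(c)-\tilde c$ and $c-\tilde c$ have the same sign, and their absolute values are in nondecreasing order. We test $-\Delta\chi=c-\tilde c$ with bounded truncations of $\beta(c)-\tilde c$ and remove the truncation. This gives
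\[
\ip{\nabla(\beta(c)-\tilde c)}{\nabla\chi}\ge\|h(c)-\tilde c\|^2 .
\]
Next write
\[
h(c)\nabla\psi-\tilde c\nabla\tilde\psi=(h(c)-\tilde c)\nabla\tilde\psi+h(c)\nabla(\psi-\tilde\psi),\qquad h(c)\uu-\tilde c\tilde\uu=(h(c)-\tilde c)\tilde\uu+h(c)(\uu-\tilde\uu),
\]
and note that $\nabla\tilde\psi$ is bounded. Let $W=\sum_i\|\nabla\chi_i\|^2+\|\uu-\tilde\uu\|^2$. Testing the difference of \eqref{trunc} and \eqref{eq:c} with $\chi_i$ yields
\[
\frac d{dt}\|\nabla\chi_i\|^2+D_i\|h_i(c_i)-\tilde c_i\|^2\le C(1+\|\tilde\uu\|_{L^\infty}^2)W .
\]
The field $\uu$ satisfies the energy inequality and $\tilde\uu\in L^2(0,T;L^\infty)$. So Serrin's weak-strong inequality \cite{Ser} applies:
\[
\frac12\|(\uu-\tilde\uu)(t)\|^2+\nu\int_0^t\|\nabla(\uu-\tilde\uu)\|^2\le\int_0^t\Big(\|\tilde\uu\|_{L^\infty}\|\nabla(\uu-\tilde\uu)\|+\|\mathbf f-\tilde{\mathbf f}\|\Big)\|\uu-\tilde\uu\| .
\]
Here $\|\mathbf f-\tilde{\mathbf f}\|\le C\sum_i\|h_i(c_i)-\tilde c_i\|+C\sqrt W$. Adding the inequalities, we find
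\[
W(t)\le C\int_0^t(1+\|\tilde\uu\|^2_{L^\infty})W .
\]
Hence $W=0$, and every limit equals $(\tilde c,\tilde\uu)$.
\end{proof}

\section{Error Analysis}

We now use the correction \eqref{R}. For a positive solution we write $y(t)=(\ln c_1,\dots,\ln c_I,\uu)(t)$. We call a state \emph{trivial} if $\uu=0$ and all $c_i$ are constant.

\begin{theorem}\label{thm:error}
Let $d=2$ or $3$, $k\ge1$ and $s\ge1$. Suppose that \eqref{eq:c}--\eqref{eq:u} has a solution with
\[
y\in C^{k+1}([0,T];H^{s+3}),\qquad|z_i|c_i<\Lambda\ \text{ on }\Omega\times[0,T],
\]
whose state at time $T$ is not trivial. Put $\epsilon=\tau^k+N^{-s}$. Assume that the starting values $y^1,\dots,y^J\in Y_N$ satisfy $\|y^m-y(t_m)\|_3\le C_0\epsilon$.

Then there are $\rho_*>0$ and $C$, independent of $\tau$ and $N$, with the following property. If $\tau+N^{-1}\le\rho_*$, then $\theta^m=1$ for $J<m\le T/\tau$, and
\[
\max_{1\le m\le T/\tau}\|y^m-y(t_m)\|_2+\Big(\tau\sum_{1\le m\le T/\tau}\|y^m-y(t_m)\|_3^2\Big)^{1/2}\le C\big(\tau^k+N^{-s}\big).
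\]
\end{theorem}

\begin{remark}
Since $H^2$ is an algebra, the same $H^2$ bound holds for the errors in $c_i$ and $\psi$. For $I=2$ the condition $|z_i|c_i<\Lambda$ only has to be checked at $t=0$. Indeed, if $|z_i|c_i$ attains the maximum over all points and both species at some point, then $z_i\sum_jz_jc_j\ge0$ there, and so $\partial_tc_i\le0$. By backward uniqueness \cite{BT}, the assumption at time $T$ excludes only the constant solution.
\end{remark}

Throughout this section, $C$ and $C_1,C_2$ depend only on the solution, the coefficients, $k$, $s$, $T$ and $C_0$. Put
\[
\bar y^m=\Pi_Ny(t_m),\qquad\xi^m=y^m-\bar y^m,\qquad d_\tau\xi^m=\frac{\xi^m-\xi^{m-1}}\tau .
\]
Since $\|\bar y^m-y(t_m)\|_3\le CN^{-s}$, it suffices to estimate $\xi^m$.

\subsection{The Error Equation}
Let
\begin{equation}\label{F}
\cF^m=\tau^{-1}\Pi_N\big(U(y^m)-U(y^{m-1})\big)+\cA(y^{m-1};y^m)-R^m,
\end{equation}
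regarded as a function of $(y^m,\dots,y^{m-J})$. The step with $\theta^m=1$ is the equation $\cF^m=0$. Write $B=1-\Delta$, and let $\mathsf D$ be the diagonal matrix with entries $D_1,\dots,D_I,\nu,\dots,\nu$. The next lemma reduces the error equation to one with constant coefficients.

\begin{lemma}\label{lem:lin}
There are $\rho_0>0$ and $C_1$ such that the following holds for $J<m\le T/\tau$. Let $\xi^m,\dots,\xi^{m-J}\in Y_N$ be arbitrary, subject to
\[
\rho:=\tau+N^{-1}+\max_{0\le j\le J}\|\xi^{m-j}\|_2\le\rho_0 .
\]
Then $\cF^m=0$ is equivalent to
\begin{equation}\label{erreq}
d_\tau\xi^m+\mathsf DB\Big(\xi^m+\sum_{j=1}^ka_j\xi^{m-jL}\Big)=g^m .
\end{equation}
Here $g^m\in Y_N$ is a continuous function of $(\xi^m,\dots,\xi^{m-J})$, and
\begin{equation}\label{gbound}
\|g^m\|_1\le C_1\Big[\rho\Big(\|d_\tau\xi^m\|_1+\sum_{j=0}^J\|\xi^{m-j}\|_3\Big)+\sum_{j=0}^J\|\xi^{m-j}\|_2+\epsilon\Big].
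\end{equation}
Moreover,
\begin{equation}\label{Rbound}
\|R^m\|_*\le C\Big(\tau+\sum_{j=1}^J\|\xi^{m-j}\|_2\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $d\le3$, the space $H^2$ is an algebra, embeds in $L^\infty$, and multiplies $H^1$ into itself. The maps $w\mapsto e^w$ from $H^2$ to $H^2$, and $(w_i)_i\mapsto\psi$ from $H^2$ to $H^4$, are Lipschitz on bounded sets, uniformly in $N$. Bars denote quantities built from $\bar y$. Put $\omega_i=c_i(t_m)\in H^4$. For $0\le j\le J$,
\begin{equation}\label{close}
\|c_i^{m-j}-\omega_i\|_2+\|\bar c_i^{m-j}-\omega_i\|_2\le C\rho .
\end{equation}
If $\rho_0$ is small, the cutoffs in \eqref{mob} are therefore inactive, so that $M_i^m=c_i^{m-1}$ and $\bar M_i^m=\bar c_i^{m-1}$.

Call a term \emph{admissible} if its $H^1$ norm is bounded by a constant times the bracket in \eqref{gbound}. By Lemma \ref{lem:cons}, $\bar\cF^m$ is admissible. We examine $\cF^m-\bar\cF^m$ term by term.

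For the time difference, $c_i^m-\bar c_i^m=\bar c_i^m(\exp\xi_i^m-1)$ gives
\[
d_\tau(c_i^m-\bar c_i^m)=\Big(\bar c_i^m\int_0^1\exp\big(\sigma\xi_i^m+(1-\sigma)\xi_i^{m-1}\big)d\sigma\Big)d_\tau\xi_i^m+(d_\tau\bar c_i^m)(\exp\xi_i^{m-1}-1).
\]
By \eqref{close}, this equals $\omega_i\,d_\tau\xi_i^m$ plus an admissible term.

The ionic components of $\cA(y^{m-1};y^{m-j})$ and of $\cG(y^{m-j})$ contain a flux $K\nabla w_i^{m-j}$. Here $K=D_ic_i^{m-1}+I\tau(c_i^{m-1})^2$ in the first case and $K=D_ic_i^{m-j}$ in the second. In both cases
\[
K\nabla w_i^{m-j}-\bar K\nabla\bar w_i^{m-j}=D_i\omega_i\nabla\xi_i^{m-j}+(K-D_i\omega_i)\nabla\xi_i^{m-j}+(K-\bar K)\nabla\bar w_i^{m-j}.
\]
We have $\|K-D_i\omega_i\|_2\le C\rho$ and $\|\bar w_i^{m-j}\|_3\le C$. So the last two terms have admissible divergence.

The remaining ionic fluxes are products of concentrations with $\nabla\psi$ or $\uu$, and they are locally Lipschitz from $H^2$ to $H^2$. The convection and force terms in the velocity component are locally Lipschitz from $H^2$ to $H^1$. All of these contribute admissible terms.

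The principal parts of $\cA(y^{m-1};y^{m-j})$ and $\cG(y^{m-j})$ are thus the same, and they cancel in the first sum in \eqref{R}. Also, $-\nabla\cdot(\omega_i\nabla\xi_i)-\omega_iB\xi_i$ and $-\Delta\xi-B\xi$ are admissible. Consequently
\[
\cF^m=\Gamma\Big(d_\tau\xi^m+\mathsf DB\Big(\xi^m+\sum_ja_j\xi^{m-jL}\Big)\Big)+r^m,
\]
where $r^m$ is admissible and $\Gamma(v_1,\dots,v_I,\vv)=\Pi_N(\omega_1v_1,\dots,\omega_Iv_I,\vv)$.

Suppose that $\Pi_N(\omega_iv)=f$ with $v\in X_N$. Testing with $v$ and with $-\Delta v$ gives $\|v\|_1\le C\|f\|_1$, because $\omega_i$ is positive and Lipschitz. So $\Gamma$ is invertible on $Y_N$, uniformly in $H^1$. We take $g^m=-\Gamma^{-1}r^m$.

Finally, $\|\bar R^m\|_*\le C\tau$ by Lemma \ref{lem:cons}. With inactive cutoffs, $\cA$ and $\cG$ are Lipschitz from bounded sets of $H^2$ to $L^2$. This gives \eqref{Rbound}.
\end{proof}

\subsection{Stability of the Error Equation}

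\begin{lemma}\label{lem:stab}
There are $\rho_1\in(0,\rho_0]$ and $C_*\ge1$ with the following property. Let $J\le n\le T/\tau$ and $\tau\le\rho_1$. Suppose that $\cF^m=0$ and $\rho\le\rho_1$ for all $J<m\le n$. Then
\begin{equation}\label{claim}
\max_{1\le m\le n}\|\xi^m\|_2^2+\tau\sum_{m=1}^n\|\xi^m\|_3^2\le C_*^2\epsilon^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{erreq}, $\|d_\tau\xi^m\|_1\le\|g^m\|_1+C\sum_{j=0}^J\|\xi^{m-j}\|_3$. If $C_1\rho_1\le\frac12$, then \eqref{gbound} becomes
\begin{equation}\label{gbound2}
\|g^m\|_1\le C\Big[\rho_1\sum_{j=0}^J\|\xi^{m-j}\|_3+\sum_{j=0}^J\|\xi^{m-j}\|_2+\epsilon\Big].
\end{equation}
Test a component of \eqref{erreq}, with diffusivity $D$, against the same component of $B^2\xi^m$. For that component,
\[
\frac{\|\xi^m\|_2^2-\|\xi^{m-1}\|_2^2}{2\tau}+D\|\xi^m\|_3^2\le\frac D2\sum_{j=1}^k|a_j|\big(\|\xi^{m-jL}\|_3^2+\|\xi^m\|_3^2\big)+\frac D4\|\xi^m\|_3^2+\frac1D\|g^m\|_1^2 .
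\]
Sum over $J<m\le l$, where $l\le n$, and over the components. By \eqref{small} and the assumption on the starting values,
\[
\frac12\|\xi^l\|_2^2+\frac\alpha4\,\tau\sum_{m=1}^l\|\xi^m\|_3^2\le C\epsilon^2+C\tau\sum_{m=J+1}^l\|g^m\|_1^2 .
\]
Insert \eqref{gbound2}. If $\rho_1$ is small, the $H^3$ terms are absorbed on the left. The discrete Gronwall inequality then gives \eqref{claim}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:error}}
We show by induction on $n$ that the hypotheses of Lemma \ref{lem:stab} hold and that $\theta^m=1$ for $J<m\le n$. There is nothing to prove for $n=J$. Assume the statement for $n-1$, so that \eqref{claim} holds up to $n-1$. The smallness conditions imposed on $\tau+N^{-1}$ below do not depend on $n$.

\textbf{Step 1: The factor $\theta^n$ equals one.} Let $q(t)$ be the quantity \eqref{q} for the exact solution. Suppose that $q(t)=0$. Then $\uu=0$ and $\nabla c_i=-z_ic_i\nabla\psi$ at time $t$. It follows that
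\[
\|\Delta\psi\|^2=\sum_iz_i\ip{\nabla c_i}{\nabla\psi}=-\sum_iz_i^2\int c_i|\nabla\psi|^2 ,
\]
so the state is trivial. The trivial state is the only minimizer of $E$ with the given masses. By \eqref{law}, the state at time $T$ would then be trivial too. Hence $q(t)\ge q_0>0$ on $[0,T]$.

By \eqref{claim}, $q^{n-1}\ge q_0/2$ if $\tau+N^{-1}$ is small. Since $\epsilon\le\tau+N^{-1}$, the bounds \eqref{Rbound} and \eqref{claim} give
\[
\|R^n\|_*\le CC_*(\tau+N^{-1}),\qquad b\,q^{n-1}\ge C^{-1}q_0(\tau+N^{-1})^{1/2}.
\]
So $\theta^n=1$ if $\tau+N^{-1}$ is small.

\textbf{Step 2: The new state is close to $\bar y^n$.} We construct a solution of $\cF^n=0$ near $\bar y^n$ and then use uniqueness. No inverse inequality is needed.

Put $S=\sum_{j=1}^J\|\xi^{n-j}\|_3+\epsilon$. By \eqref{claim}, $\sqrt\tau S\le CC_*\epsilon$. For $\xi\in Y_N$ let
\[
[\xi]=\tau^{-1}\|\xi-\xi^{n-1}\|_1+\|\xi\|_3 .
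\]
For $g\in Y_N$ let $\mathcal Tg$ be the solution $\xi^n$ of the linear equation \eqref{erreq} with $m=n$ and right side $g$. The difference $f=\mathcal Tg-\xi^{n-1}$ solves
\[
\tau^{-1}f+\mathsf DBf=g-\mathsf DB\Big(\xi^{n-1}+\sum_ja_j\xi^{n-jL}\Big).
\]
Solving this mode by mode gives $[\mathcal Tg]\le C_2(\|g\|_1+S)$, with some $C_2\ge1$.

Set $K=C_2(3C_1+1)$ and $\mathcal K=\{\xi\in Y_N:[\xi]\le KS\}$. This set is convex and compact, and it contains $\xi^{n-1}$. For $\xi\in\mathcal K$, interpolation gives
\[
\|\xi-\xi^{n-1}\|_2\le\|\xi-\xi^{n-1}\|_1^{1/2}\|\xi-\xi^{n-1}\|_3^{1/2}\le(K+1)\sqrt\tau S\le C(K+1)C_*\epsilon .
\]
Now evaluate the number $\rho$ of Lemma \ref{lem:lin} with $m=n$ and $\xi^n=\xi$. If $\tau+N^{-1}$ is small, then $\rho\le\rho_1$ and $(K+1)(\rho+\sqrt\tau)\le1$. By \eqref{gbound},
\[
\|g^n(\xi)\|_1\le C_1\big[\rho(K+1)S+(K+1)\sqrt\tau S+2S\big]\le3C_1S .
\]
Hence the continuous map $\xi\mapsto\mathcal Tg^n(\xi)$ sends $\mathcal K$ into itself. By Brouwer's theorem it has a fixed point $\xi$.

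The state $\bar y^n+\xi$ solves $\cF^n=0$, which is the scheme because $\theta^n=1$. By Theorem \ref{thm:structure}(1), it equals $y^n$. So the hypotheses of Lemma \ref{lem:stab} hold up to $n$. This completes the induction, and \eqref{claim} proves the theorem. \qed

\section{Concluding Remarks}

We have shown that decoupling places no limit on the order of structure preserving schemes for the PNP-NS system. Any order can be reached with the implicit solves of a first-order scheme, while unique solvability, positivity, mass conservation and the decay of the original energy hold for all step sizes. One and the same scheme has full order for smooth solutions and converges to weak solutions for rough data.

The results have limits. We treat periodic boundary conditions with exact integration, and we report no computations. The scheme has order $k$ once $\tau+N^{-1}$ is small enough for the cutoffs in \eqref{mob} and the factor \eqref{theta} to be inactive. This threshold depends on the solution, and the error constant grows with the spacing $L$. For three or more species, Theorem \ref{thm:weak} requires the existence of a bounded solution, and in three dimensions we do not know whether one exists for all time.

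\appendix
\section{Consistency of the High Order Correction}

\begin{lemma}\label{lem:cons}
Under the assumptions of Theorem \ref{thm:error}, let $\bar\cF^m$ and $\bar R^m$ be the quantities \eqref{F} and \eqref{R} evaluated at $\bar y^m,\dots,\bar y^{m-J}$. If $\tau+N^{-1}$ is small, then
\[
\|\bar\cF^m\|_1\le C(\tau^k+N^{-s}),\qquad\|\bar R^m\|_*\le C\tau .
\]
\end{lemma}

\begin{proof}
Let $p$ be a polynomial of degree less than $k$. Then $p(\sigma)=\sum_jp(-j)\ell_j(\sigma)=\sum_jp(-jL)\ell_j(\sigma/L)$. By \eqref{weights},
\[
\sum_j\gamma_jp(-j)=p(0),\qquad\sum_ja_jp(-jL)=\int_{-1}^0p-p(0).
\]
In particular, $\sum_ja_j=0$. For a function $G$ of class $C^k$ with values in a Banach space, Taylor's formula therefore gives
\begin{equation}\label{taylor}
\sum_j\gamma_jG(t_{m-j})=G(t_m)+O(\tau^k),\qquad G(t_m)+\sum_ja_jG(t_{m-jL})=\frac1\tau\int_{t_{m-1}}^{t_m}G+O(\tau^k).
\end{equation}

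Let $\bar y(t)=\Pi_Ny(t)$. The cutoffs in \eqref{mob} are inactive along this curve. The functions $t\mapsto\cG(\bar y(t))$ and $t\mapsto\cA(\bar y^{m-1};\bar y(t))$ are bounded in $C^k([0,T];H^1)$, uniformly in $\tau$, $N$ and $m$. Applying \eqref{taylor} to both, we get in $H^1$
\[
\bar\cF^m=\frac1\tau\int_{t_{m-1}}^{t_m}\big(\partial_t\Pi_NU(\bar y)+\cG(\bar y)\big)\,dt+O(\tau^k).
\]
The integrand vanishes if $\bar y$ is replaced by $y$ and the discrete potential by the exact one. Here we use that $\sum_ic_i\nabla\mu_i$ differs from $\sum_iz_ic_i\nabla\psi$ by a gradient. The replacement changes the integrand by $O(N^{-s})$ in $H^1$, since $y-\bar y$, its time derivative and the difference of the two potentials are $O(N^{-s})$ in $H^3$. This proves the first bound.

For the second bound, each bracket in \eqref{R} is $O(\tau)$ in $L^2$ along $\bar y$. Indeed, the two operators differ only by the artificial mobility and by the time level of their coefficients. The last sum in \eqref{R} is $O(\tau)$ because $\sum_ja_j=0$.
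\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} H. W. Alt and S. Luckhaus, Quasilinear elliptic-parabolic differential equations, \emph{Math. Z.} 183 (1983).

\bibitem{BT} C. Bardos and L. Tartar, Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines, \emph{Arch. Rational Mech. Anal.} 50 (1973).

\bibitem{BP} B. Bir and A. K. Pani, Discontinuous Galerkin IMEX pressure correction scheme for the Poisson-Nernst-Planck-Navier-Stokes equations, arXiv:2604.27512.

\bibitem{CLS} Q. Cheng, C. Liu and J. Shen, A new Lagrange multiplier approach for gradient flows, \emph{Comput. Methods Appl. Mech. Engrg.} 367 (2020).

\bibitem{CI} P. Constantin and M. Ignatova, On the Nernst-Planck-Navier-Stokes system, \emph{Arch. Ration. Mech. Anal.} 232 (2019).

\bibitem{CIL} P. Constantin, M. Ignatova and F.-N. Lee, Nernst-Planck-Navier-Stokes systems far from equilibrium, arXiv:2008.10462.

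\bibitem{FO} B. D. Froese and A. M. Oberman, Convergent filtered schemes for the Monge-Amp\`ere partial differential equation, \emph{SIAM J. Numer. Anal.} 51 (2013).

\bibitem{FX} G. Fu and Z. Xu, High-order space-time finite element methods for the Poisson-Nernst-Planck equations: positivity and unconditional energy stability, arXiv:2105.01163.

\bibitem{GWZ} H. Gong, C. Wang and X. Zhang, Partial regularity of suitable weak solutions of the Navier-Stokes-Planck-Nernst-Poisson equation, \emph{SIAM J. Math. Anal.} 53 (2021).

\bibitem{GS} R. D. Grigorieff and J. Schroll, \"Uber $A(\alpha)$-stabile Verfahren hoher Konsistenzordnung, \emph{Computing} 20 (1978).

\bibitem{GNPT} J.-L. Guermond, M. Nazarov, B. Popov and I. Tomas, Second-order invariant domain preserving approximation of the Euler equations using convex limiting, \emph{SIAM J. Sci. Comput.} 40 (2018).

\bibitem{HC} Y. He and H. Chen, Stability and error analysis of pressure-correction scheme for the Navier-Stokes-Planck-Nernst-Poisson equations, arXiv:2408.06085.

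\bibitem{HS} F. Huang and J. Shen, Bound/positivity preserving and energy stable scalar auxiliary variable schemes for dissipative systems: applications to Keller-Segel and Poisson-Nernst-Planck equations, \emph{SIAM J. Sci. Comput.} 43 (2021).

\bibitem{LWWYZ} C. Liu, C. Wang, S. M. Wise, X. Yue and S. Zhou, A second order accurate, positivity preserving numerical method for the Poisson-Nernst-Planck system and its convergence analysis, \emph{J. Sci. Comput.} 97 (2023).

\bibitem{MXL} M. S. Metti, J. Xu and C. Liu, Energetically stable discretizations for charge transport and electrokinetic models, \emph{J. Comput. Phys.} 306 (2016).

\bibitem{PYZ} Y. Peng, Y. Yang and Y. Zhang, A decoupled energy-stable mixed finite element method for Poisson-Nernst-Planck-Navier-Stokes equations, arXiv:2606.04941.

\bibitem{PS} A. Prohl and M. Schmuck, Convergent finite element discretizations of the Navier-Stokes-Nernst-Planck-Poisson system, \emph{ESAIM Math. Model. Numer. Anal.} 44 (2010).

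\bibitem{QW} Y. Qin and C. Wang, A second-order accurate, positivity-preserving numerical scheme for the Poisson-Nernst-Planck-Navier-Stokes system, arXiv:2503.07692.

\bibitem{Ran} H. Ranocha, M. Sayyari, L. Dalcin, M. Parsani and D. I. Ketcheson, Relaxation Runge-Kutta methods: fully discrete explicit entropy-stable schemes for the compressible Euler and Navier-Stokes equations, \emph{SIAM J. Sci. Comput.} 42 (2020).

\bibitem{Sch} M. Schmuck, Analysis of the Navier-Stokes-Nernst-Planck-Poisson system, \emph{Math. Models Methods Appl. Sci.} 19 (2009).

\bibitem{Ser} J. Serrin, The initial value problem for the Navier-Stokes equations, in \emph{Nonlinear Problems}, Univ. of Wisconsin Press, 1963.

\bibitem{SX} J. Shen and J. Xu, Unconditionally positivity preserving and energy dissipative schemes for Poisson-Nernst-Planck equations, \emph{Numer. Math.} 148 (2021).

\bibitem{SY} J. Shen and X. Yang, Decoupled, energy stable schemes for phase-field models of two-phase incompressible flows, \emph{SIAM J. Numer. Anal.} 53 (2015).

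\bibitem{YSWC} Z. Yu, J. Shen, C. Wang and Q. Cheng, A decoupled structure preserving scheme for the Poisson-Nernst-Planck Navier-Stokes equations and its error analysis, arXiv:2311.17349.

\bibitem{ZX} X. Zhou and C. Xu, Efficient numerical methods for the Navier-Stokes-Nernst-Planck-Poisson equations, arXiv:2302.04433.

\end{thebibliography}

\end{document}
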